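# Symmetry groups and collisionless minimizers of the spatial three-body problem: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferrario classified the symmetry groups under which the action of the spatial three-body problem can be minimized, and showed that their minimizers have no collisions. We give short, self-contained proofs of both results. The classification comes down to deciding when two symmetries of a hexagon have a common fixed vector, and it does not use the planar classification. Collisions are removed, for every homogeneous potential, by one displacement found by counting linear inequalities. No averaging is needed, and collisions need not be isolated. Ferrario's statements on planarity then follow from one convexity inequality, except for one clause, which we show to be false as stated.

*MSC Subj. Class*: Primary 70F10; Secondary 70F16, 70G75, 37C80.

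## 1 Introduction

Since the figure eight of Chenciner and Montgomery [CM], many periodic orbits of the $n$-body problem have been found by minimizing the action among symmetric loops. Collisions are usually excluded by Marchal's averaging method [M2, C1], in the equivariant form due to Ferrario and Terracini [FT]. For three bodies, all symmetry groups were classified by Barutello, Ferrario and Terracini [BFT] in the plane and by Ferrario [F] in space. The spatial classification builds on the planar one, and runs through twenty sign matrices against five pairs of permutations. The absence of collisions is then deduced from the main theorem of [FT]. Our aim is to prove these results directly.

A group is *bound to collisions* if it has no collision-free equivariant loop, and *fully uncoercive* if no rotating frame makes its action coercive. We call it *admissible* if it is neither. It is *homographic* if the shape of the triangle is constant along each equivariant loop. Its *core* consists of the elements that fix every time. Precise definitions, and the generators of the groups below, are in section 2.

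**Theorem 1.** *Let $G$ be admissible and not homographic. If its core is non-trivial, $G$ is of vertical isosceles type. Otherwise $G$ is, up to a change of rotating frame, one of the groups in table 1.*

*Table 1: Admissible groups with trivial core*

| Name | $\sigma(r)$ | $\sigma(h)$ | Groups |
|---|---|---|---|
| Trivial | $()$ | | $C_1^-$ |
| 3-choreography | $(123)$ | | $C_3^+,\ C_3^-$ |
| Line | $()$ | $()$ | $L_2^{+,-},\ L_2^{-,+}$ |
| Isosceles | $()$ | $(12)$ | $H_2^{-,+}$ |
| Hill | $(12)$ | $(12)$ | $H_4^{+,-},\ H_4^{-,+}$ |
| Lagrange | $(123)$ | $(12)$ | $L_6^{+,+},\ L_6^{+,-},\ L_6^{-,+}$ |
| Eight | $(123)$ | $(12)$ | $D_6^{+,-},\ D_6^{-,+},\ D_{12}^{-,+}$ |

This is the classification theorem of [F], slightly sharpened. The table there also contains $H_2^{+,-}$, which is fully uncoercive (see 9.1).

**Theorem 2.** *Let $G$ be admissible.*

1. *Local minimizers have no collisions.*
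2. *Minimizers are planar in these cases:*
   - (a) *$G$ has no rotation axis. It is then $D_6^{+,-}$, $D_6^{-,+}$ or $D_{12}^{-,+}$, and the minimizers are Chenciner–Montgomery eights.*
   - (b) *$G$ has a minimal Lagrange solution (see 7.3), as do $C_1^-$, $H_2^{-,+}$, $C_3^+$, $L_6^{+,+}$ and $L_6^{+,-}$ whenever a minimizer exists. The minimizers are Lagrange solutions.*
   - (c) *The core is non-trivial and $G$ is not of vertical isosceles type. The minimizers are homographic.*
3. *Minimizers exist and are all non-planar in these cases:*
   - (a) *$L_6^{-,+}$ (Marchal's family $P_{12}$ [M1]) and $C_3^-$, for $0<\operatorname{dist}(\omega,6\mathbb Z)<1$.*
   - (b) *$L_2^{-,+}$, on an open set of masses and angular speeds that contains $\omega=1$ for every choice of masses, equal masses included.*
   - (c) *A vertical isosceles group, for all masses with $m_1=m_2$ and an explicit interval of $\omega$.*

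This is the second theorem of [F], with two changes. The case $H_2^{-,+}$ in 2(b) was left open there. Item 3(b), on the other hand, is weaker than in [F], which claims non-planarity for four groups throughout an explicit region. That claim is false, as we prove in 9.2.

Section 2 fixes the notation. Sections 3–5 prove theorem 1. Section 6 deals with collisions, section 7 contains the convexity inequality, and section 8 completes the proof of theorem 2. Section 9 collects some remarks.

Several ingredients are borrowed. The representation $\rho^*$ below appears in [F] as the transformation law of the angular momentum. Lifting the group to the time line and untwisting it by a rotating frame come from [BFT, F2], and section 5 follows the treatment of the core in [F]. Local variations at a collision and the blow-up are found in [ST, FT]. Identity (6.3) is a monotonicity formula of Sundman and Weiss type; compare [BFT2]. Convexity in the squared distances has been used for relative equilibria in [CD, BT, CF], and the vertical variations in 3(a) and 3(c) are those of [C1, C2, F]. To our knowledge, the new points are the reductions in sections 3 and 4, the choice of displacement in 6.4, and the use of convexity along non-rigid solutions in 8.1 and 8.5.

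## 2 Preliminaries

Let $\alpha>0$, and let the masses satisfy $m_1+m_2+m_3=1$. Let $\mathcal X$ be the space of configurations $x\in(\mathbb R^3)^3$ with $\sum m_ix_i=0$, and write $x_{ij}=x_i-x_j$. The scalar product on $\mathcal X$ and the potential are
$$x\cdot y=\sum_i m_i\,x_i\cdot y_i=\sum_{i<j}m_im_j\,x_{ij}\cdot y_{ij},\qquad U(x)=\sum_{i<j}m_im_j|x_{ij}|^{-\alpha}.$$
Put $\mathbb T=\mathbb R/2\pi\mathbb Z$ and $\Lambda=H^1(\mathbb T,\mathcal X)$. For $\boldsymbol\omega\in\mathbb R^3$ let $\Omega p=\boldsymbol\omega\times p$, and
$$\mathcal A(x)=\int_{\mathbb T}\Big(\tfrac12|\dot x+\Omega x|^2+U(x)\Big)dt .$$
The motion in the inertial frame is $q(t)=e^{t\Omega}x(t)$. We call $x$ *planar* if $q$ stays in a fixed plane.

**(2.1) Definition.** A *symmetry group* is a finite subgroup $G$ of $O(\mathbb T)\times O(3)\times\Sigma_3$, with projections $\tau,\rho,\sigma$, that permutes only equal masses. It acts on $\mathcal X$ by $(gx)_{\sigma(g)i}=\rho(g)x_i$. The space $\Lambda^G$ of equivariant loops is defined by $x(\tau(g)t)=gx(t)$. The *core* is $K=\ker\tau$. The group is of *vertical isosceles type* if $K$ is generated by a half-turn coupled with a transposition.

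We keep the standing convention of [FT, BFT, F] that $\sigma$ is injective on $K$. Otherwise all bodies would be confined to a proper subspace of $\mathbb R^3$. Finiteness is then no restriction in theorem 1: in an infinite group, $\ker\sigma$ contains a dense set of time shifts, so the mutual distances are constant along equivariant loops.

**(2.2) Definition.** Put $\varepsilon=\det\tau\det\rho$ and $\rho^*=\varepsilon\rho$, so that $\det\rho^*=\det\tau$. A *rotation axis* is a non-zero vector fixed by $\rho^*(G)$.

The vector $\boldsymbol\omega$ is required to be zero or a rotation axis. This says that $\rho(g)\Omega\rho(g)^{-1}=\det\tau(g)\,\Omega$ for all $g$, so $\mathcal A$ is $G$-invariant. Collision-free critical points in $\Lambda^G$ then solve Newton's equations, by symmetric criticality. Local minimizers are meant in the $H^1$ topology of $\Lambda^G$ and have finite action. "Minimizer" alone means global minimizer.

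If no non-zero $x\in\Lambda^G$ satisfies $\dot x+\Omega x=0$, Fourier expansion shows that $\mathcal A$ is coercive on $\Lambda^G$, and a minimizer exists. Note also that the mean of an equivariant loop lies in the fixed space $\mathcal X^G$.

**(2.3)** *Let $G$ be admissible. If it has no rotation axis, then $\mathcal X^G=0$. If it has one, then no non-zero configuration on that axis is fixed by $G$.*

*Proof.* Let $x\in\Lambda^G$ be collision-free, and let $0\ne c\in\mathcal X^G$ satisfy $\Omega c=0$. The loops $x+nc$ have bounded action as $n\to\infty$, so $\mathcal A$ is not coercive. This proves the first claim. On the configurations along any rotation axis, $G$ acts by $\varepsilon\sigma$. So a fixed configuration on one axis gives one on every axis, and coercivity fails for every $\boldsymbol\omega$. ∎

**(2.4) Definition.** Lift $G$ to a group $\Gamma$ acting on the time line $\mathbb R$. Two groups are *equivalent*, or equal *up to a change of rotating frame*, if their lifts correspond under affine changes of time, orthogonal changes of space, relabellings, and substitutions $x(t)=R(ct)y(t)$. Here $R(\theta)$ is the rotation by $\theta$ about a rotation axis (see [BFT, §3] and [F2, §3]).

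If $K=1$, then $\Gamma$ is generated by its least positive time shift $r$ and possibly by a reflection $h\colon t\mapsto-t$, with $h^2=(rh)^2=1$. Moving the origin of time replaces $h$ by $rh$.

In the first six rows of table 1, the superscripts $\varepsilon_1,\varepsilon_2$ mean
$$\rho(r)=\operatorname{diag}(1,1,\varepsilon_1),\qquad\rho(h)=\operatorname{diag}(1,-1,\varepsilon_2),$$
and we take $\boldsymbol\omega=\omega e_3$. In the last row $\rho(h)=-1$, and $\rho(r)$ is respectively $1$, $\operatorname{diag}(1,1,-1)$ and $\operatorname{diag}(1,-1,-1)$. Up to the choice of $h$, these are the groups given these names in [F, §6]. In every case $r$ shifts time by $2\pi/N$, where $N$ is the order of $(\rho(r),\sigma(r))$.

## 3 Groups with a rotation axis

**(3.1)** *An admissible group with trivial core and a rotation axis is equivalent to one of the eleven groups in the first six rows of table 1.*

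*Proof.* Take the axis to be $e_3$. Then $\rho=\rho_2\oplus\varepsilon$, where $\rho_2$ acts on the horizontal plane and $\det\rho_2=\det\tau$. So $\rho_2(r)$ is a rotation by some angle $\theta$, and $\rho_2(h)$ is a reflection, which we take to be $\operatorname{diag}(1,-1)$. If $r$ shifts time by $T$, the substitution $x(t)=R(\theta t/T)y(t)$ makes $\rho_2(r)$ trivial. It does not change $\rho_2(h)$, $\varepsilon$ or $\sigma$.

The group is therefore determined by the signed permutations $a=\varepsilon(r)\sigma(r)$ and, if $h$ exists, $b=\varepsilon(h)\sigma(h)$. They satisfy $b^2=(ab)^2=1$. They act on the plane of vertical configurations as symmetries of a hexagon, the reflections being the elements $\pm(ij)$. By 2.3 they have no common non-zero fixed vector. Up to relabelling there are four cases.

- $a=1$. Then $b$ exists and equals $-1$. This is $L_2^{+,-}$.
- $a=-1$. If $h$ exists, replacing it by $rh$ changes the sign of $b$, so we may take $b=1$ or $b=(12)$. This gives $C_1^-$, $L_2^{-,+}$ and $H_2^{-,+}$.
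- $a=\pm(12)$. Then $b$ exists, commutes with $a$, and is neither $1$ nor $a$. So $\{b,ab\}=\{-1,-a\}$, and we may take $b=-a$. This gives $H_4^{+,-}$ and $H_4^{-,+}$.
- $a=\pm(123)$. If $b$ exists it inverts $a$, so we may take $b=\pm(12)$, with the sign $+$ when $a=-(123)$. This gives $C_3^\pm$, $L_6^{+,\pm}$ and $L_6^{-,+}$. ∎

## 4 Groups with no rotation axis

**(4.1)** *An admissible group with trivial core and no rotation axis is equivalent to $D_6^{+,-}$, $D_6^{-,+}$ or $D_{12}^{-,+}$.*

*Proof.* The rotation $\rho^*(r)$ fixes a line, so $h$ must exist. Put $h'=rh$. The involutions $\rho^*(h)$ and $\rho^*(h')$ have determinant $-1$, so each is $-1$ or a reflection in a plane. Two planes would share a rotation axis. After exchanging $h$ and $h'$ if necessary, we thus have $\rho(h)=\pm1$.

The fixed spaces $\mathcal X^h$ and $\mathcal X^{h'}$ both contain collision-free configurations, and by 2.3 they meet only in $0$. The first fact excludes $(\rho(h),\sigma(h))=(-1,())$ and $(1,(ij))$, and the second excludes $(1,())$. So $h$ acts as $(-1,(12))$, and $\mathcal X^h=\{(p,-p,0)\}$.

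Let $A=\rho(h')$. If $\sigma(h')=()$, a collision-free point of $\mathcal X^{h'}$ provides $p\neq0$ with $Ap=p$. If $\sigma(h')=(12)$, it provides $p\ne0$ with $Ap=-p$. In both cases $(p,-p,0)\in\mathcal X^h\cap\mathcal X^{h'}$, which is impossible. So we may take $\sigma(h')=(13)$, and then $A\ne1$. Hence $\sigma(r)=(123)$, and $\rho(r)=-A$ is the identity, a reflection or a half-turn. ∎

## 5 Groups with non-trivial core

We use the Jacobi coordinates $u=x_{12}$ and $v=x_3-\frac12(x_1+x_2)$ when $m_1=m_2$.

**(5.1)** *If $G$ is admissible and $K\ne1$, then up to relabelling one of the following holds.*

- (a) *$\sigma(K)$ contains $(123)$, and $\mathcal X^K$ is a two-dimensional space of equilateral triangles lying in one plane.*
- (b) *$K=\{1,k\}$, where $\sigma(k)=(12)$ and $\rho(k)$ is $-1$ or a half-turn.*

*Proof.* Suppose $k\in K$ has $\sigma(k)=(123)$. Then $A=\rho(k)$ is a rotation of order 3, and $\mathcal X^k$ consists of the triangles $(p,Ap,A^2p)$ with $p$ normal to its axis. If (a) fails, then $\mathcal X^K$ is a line and $K\cong\Sigma_3$. The group $\rho^*(K)\subset SO(3)$ is then non-abelian, so there is no rotation axis. But a collision-free loop stays in an open half of the line $\mathcal X^K$, so its mean is non-zero. This contradicts 2.3.

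Otherwise $K=\{1,k\}$ with $\sigma(k)=(12)$. Since $K$ is normal, $G$ preserves $\{1,2\}$ and acts on $u$ and $v$ separately. Let $E_\pm$ be the $\pm1$-eigenspaces of $\rho(k)$. Then $\mathcal X^K=\{u\in E_-,\ v\in E_+\}$, so $E_-\neq0$. If $E_-$ were a line, it would be the only possible rotation axis, because $\rho^*(k)=-\rho(k)$. The mean of $(u(t),0)$ along a collision-free loop would again contradict 2.3. So $\dim E_-\ge2$. ∎

*Proof of theorem 1.* In case (a) the group is homographic. So is it in case (b) with $\rho(k)=-1$, where $v=0$. The remaining case is the vertical isosceles one. Trivial cores are covered by 3.1 and 4.1. ∎

## 6 The displacement at a collision

Let $G$ be admissible, and suppose that a local minimizer $x$ has a collision at $t=0$. For $\alpha\ge2$, finite action bounds the variation of $\log|x_{ij}|$ near a collision, which is absurd. So $\alpha<2$, and $\beta=2/(2+\alpha)$ lies in $(\frac12,1)$.

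Let $H$ be the stabilizer of the time $0$. Either $H=K$, or $H=K\cup Kh$ with $h$ reversing time. For small $T$, every $H$-equivariant variation supported in $[-T,T]$ extends to a $G$-equivariant one. So the inertial motion $q$ locally minimizes $\int_{-T}^T(\frac12|\dot q|^2+U(q))\,dt$ under such variations.

If the collision is triple, put $Z=\mathcal X$. If it is binary, between bodies 1 and 2, put $Z=\{x_3=0\}$, whose orthogonal complement is $\{x_1=x_2\}$. In both cases $H$ preserves $Z$. Let $z$ be the component of $q$ in $Z$, and $V$ the part of $U$ due to the colliding pairs. Then $z(0)=0$, $V(q)=V(z)$, and $U-V$ is smooth near $q(0)$.

**(6.1)** *There are $\xi^\pm\in Z^K$ with $V(\xi^\pm)<\infty$ such that, along a sequence $\lambda\to0$, the paths $z^\lambda(t)=\lambda^{-\beta}z(\lambda t)$ converge uniformly on $[-1,1]$ to $|t|^\beta\xi^\pm$. Here $\pm$ is the sign of $t$.*

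*Proof.* We use three variations supported in $(0,T)$, extended by $h$ if necessary. The action is differentiable along each of them, whatever collisions $q$ has.

- Reparametrizing time shows that $\frac12|\dot q|^2-U(q)$ is constant almost everywhere.
- Varying $q-z$ shows that its acceleration, and hence its velocity, is bounded. So $V(z)=\frac12|\dot z|^2+O(1)$.
- Replacing $z$ by $(1+s\varphi(t))z$ gives $(z\cdot\dot z)'=|\dot z|^2-\alpha V(z)+O(1)$ in the sense of distributions.

Therefore
$$(|z|^2)''=(2-\alpha)|\dot z|^2+O(1).\tag{6.2}$$
Put $w=t^{-\beta}z$ and $F=t|w|^2=t^{1-2\beta}|z|^2$. Since $(2-\alpha)\beta=2(2\beta-1)$, differentiating twice and using (6.2) gives
$$F''=t^{1-2\beta}\Big((2-\alpha)\big|\dot z-\tfrac\beta t z\big|^2+O(1)\Big)=(2-\alpha)\,t|\dot w|^2+O(t^{1-2\beta}).\tag{6.3}$$
The error term is integrable. Also $F\ge0$, and $F(0^+)=0$ because $|z|^2=O(t)$. So $F'$ cannot tend to $-\infty$ at $0$. It follows that $\int_0^T t|\dot w|^2dt<\infty$, and that $F'$ and $|w|^2=F/t$ are bounded near $0$.

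Choose $\lambda\to0$ with $w(\lambda)\to\xi^+$. By Cauchy–Schwarz,
$$|w(\lambda t)-w(\lambda)|^2\le|\log t|\int_0^\lambda s|\dot w(s)|^2ds\qquad(0<t\le1).$$
So $z^\lambda(t)=t^\beta w(\lambda t)$ tends uniformly to $t^\beta\xi^+$ on $[0,1]$. From $\dot z=\beta t^{\beta-1}w+t^\beta\dot w$ we get $\int_0^\lambda V(z)\,dt=O(\lambda^{2\beta-1})$. This means that $\int_0^1V(z^\lambda)\,dt$ is bounded, so $V(\xi^+)<\infty$ by Fatou's lemma. The same argument applies to $t<0$, along a subsequence. ∎

**(6.4)** *There is a non-zero $\delta\in Z^H$ with $\delta_{ij}\cdot\xi^\pm_{ij}\ge0$ for both signs and all colliding pairs.*

*Proof.* In a space of dimension at least $n$, any $n$ homogeneous linear inequalities have a non-zero solution: make $n-1$ of them equalities, and choose the sign to satisfy the last. Also, if $H\ne K$ then $\xi^-=h\xi^+$, so only the inequalities for $\xi^+$ matter.

Suppose first that the collision is triple and $K=1$.

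- If $H=1$, there are six inequalities, and $\dim\mathcal X=6$.
- If $\sigma(h)=(12)$, there are three. The space $\mathcal X^h$ has dimension 3, since $u$ and $v$ range over the two eigenspaces of $\rho(h)$.
- If $\sigma(h)=()$, then $\rho(h)$ fixes a unit vector $e$, because $G$ is not bound to collisions. Take $\delta_i=(\xi_i^+\cdot e)e$. If this is zero, take any non-zero configuration on the line $\mathbb Re$.

In the other cases put $Y=\mathcal X^K$ if 5.1(a) holds, and $Y=\mathcal X^K\cap\{x_3=0\}$ otherwise. This subspace of $Z$ is $H$-invariant, and $\dim Y\ge2$ by 5.1. For $\delta\in Y$, each inequality is equivalent to the one for the pair $12$ with the same sign. This is trivial for a binary collision. It follows from the threefold symmetry in 5.1(a), and from $E_-\perp E_+$ in 5.1(b).

If $H=K$, we thus have two inequalities on $Y$. If $H\ne K$, we have one inequality on $Y^H$. This space is non-zero, since it contains the projection on $Y$ of $y(0)$ for any collision-free $y\in\Lambda^G$. ∎

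**(6.5) Proposition.** *Local minimizers for an admissible group have no collisions.*

*Proof.* In the situation above, let $\varphi(t)=\max(1-|t|,0)$ and fix $s>0$. Add $s\lambda^\beta\varphi(t/\lambda)\delta$ to $q$. This variation is $H$-equivariant, and its $H^1$ norm is $O(\lambda^{\beta-1/2})$, which tends to $0$. The change in action, divided by $\lambda^{2\beta-1}$, is
$$s^2|\delta|^2-s\,\delta\cdot\big(z^\lambda(1)+z^\lambda(-1)\big)+\int_{-1}^1\big(V(z^\lambda+s\varphi\delta)-V(z^\lambda)\big)dt+O(\lambda^{2-\beta}).$$
The second term tends to $-s\,\delta\cdot(\xi^++\xi^-)$, which is at most $0$ by 6.4. Pairs with $\delta_{ij}=0$ do not contribute to the integral. For the other colliding pairs, 6.4 gives
$$\big||t|^\beta\xi^\pm_{ij}+s\varphi\delta_{ij}\big|^2\ge|t|^{2\beta}|\xi^\pm_{ij}|^2+s^2\varphi^2|\delta_{ij}|^2>0\quad\text{on }[-1,1].$$
Apply uniform convergence to the displaced terms and Fatou's lemma to the undisplaced ones. Local minimality then yields
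$$s^2|\delta|^2\ge\sum m_im_j\int_{-1}^1\Big[\big(|t|^{2\beta}|\xi_{ij}^\pm|^2\big)^{-\alpha/2}-\big(|t|^{2\beta}|\xi_{ij}^\pm|^2+s^2\varphi^2|\delta_{ij}|^2\big)^{-\alpha/2}\Big]dt,$$
where the sum runs over these pairs. There is at least one, since $0\neq\delta\in Z$.

Divide by $s^2$ and let $s\to0$. Each integrand is non-negative and tends to
$$\tfrac\alpha2\,\varphi^2|\delta_{ij}|^2|\xi_{ij}^\pm|^{-\alpha-2}\,t^{-2},$$
which is not integrable. This contradicts Fatou's lemma. ∎

## 7 The quadratic form of a solution

For a collision-free solution $x\in\Lambda$ define
$$Q_x(y)=\frac12\int_{\mathbb T}\sum_{i<j}m_im_j\Big(|\dot y_{ij}+\Omega y_{ij}|^2-\frac{\alpha|y_{ij}|^2}{|x_{ij}|^{\alpha+2}}\Big)dt .$$
This form depends only on the mutual distances of $x$. Newton's equations say that $x$ lies in its kernel.

**(7.1)** *For every loop $y$ we have $\mathcal A(y)-\mathcal A(x)\ge Q_x(y)$. Equality holds only if $y$ has the same mutual distances as $x$ at all times.*

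*Proof.* The strictly convex function $s^{-\alpha/2}$ lies above its tangent at $s=|x_{ij}|^2$. Evaluating at $s=|y_{ij}|^2$ gives $\mathcal A(y)-\mathcal A(x)\ge Q_x(y)-Q_x(x)$, and $Q_x(x)=0$. ∎

**(7.2)** *Let a minimizer $x$ lie in a plane $P$ with $\boldsymbol\omega\perp P$. Then $Q_x(y)\ge0$ for every equivariant loop $y$ normal to $P$.*

*Proof.* We have $\mathcal A(x+sy)=\mathcal A(x)+s^2Q_x(y)+O(s^4)$. ∎

Now let $G$ be admissible with rotation axis $e_3$, and identify the horizontal plane with $\mathbb C$. Let $\nu$ be the least value of $|k+\omega|$ over the modes $e^{ikt}$ that occur in horizontal equivariant loops.

**(7.3)** *Suppose that $\nu>0$ and that a Lagrange solution $x=e^{ikt}\xi$ with $|k+\omega|=\nu$ is equivariant. Then any horizontal minimizer has the mutual distances of $x$. If moreover $\nu\le1$, in which case we call $x$ minimal, then $x$ is a minimizer and every minimizer is a Lagrange solution.*

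This covers the minimal solutions of [F], for which $|k+\omega|$ is least among all integers $k$.

*Proof.* The side $R$ of $\xi$ satisfies $\alpha R^{-\alpha-2}=\nu^2$, so
$$Q_x(y)=\tfrac12\int\big(|\dot y+\Omega y|^2-\nu^2|y|^2\big)dt.$$
This is non-negative on horizontal equivariant loops. Vertical ones have mean zero by 2.3, so for $\nu\le1$ it is non-negative on all of $\Lambda^G$. By 7.1, the minimizers in question are equilateral with side $R$, and $x$ is a minimizer when $\nu\le1$.

The inertial motion of such a minimizer satisfies $\ddot q=-\nu^2q$, so $q=a\cos\nu t+b\sin\nu t$. The triangle $b=q(\pi/2\nu)$ is congruent to $a$. Since the motion is rigid, $\nu b_i=\eta\times a_i$ for some vector $\eta$. Thus $p\mapsto\eta\times p/\nu$ is isometric on the plane of $a$. This forces $\eta$ to be normal to that plane, and $q$ is a uniform rotation in it. ∎

## 8 Proof of theorem 2

Item 1 is 6.5. Item 2(c) follows from 5.1. Indeed, in 5.1(a) the plane of the triangles is normal to the only possible rotation axis. In 5.1(b) with $\rho(k)=-1$, we have $v=0$ and $u$ moves under a central force. We take the remaining items in order.

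Let $\mathcal E_i$ be the set of configurations with body $i$ at the midpoint of the other two. Let $\mathcal M_i$ be the set with body $i$ equidistant from them. Following [CM], an *eight* is an equal-mass solution that extends a planar path of least action from $\mathcal E_i$ to $\mathcal M_j$, $j\ne i$, in time $\pi/6$.

**(8.1)** *An admissible group with no rotation axis is equivalent to one in the last row of table 1, and its minimizers are eights.*

*Proof.* Let $x$ be a minimizer. Its angular momentum is fixed by $\rho^*$, so it vanishes. If $K\ne1$, then by 5.1 this means $x_{12}\times\dot x_{12}=0$. Then $x_{12}$ stays on an open half-line, and the mean of $x$ contradicts 2.3. So $K=1$, and 4.1 applies.

The symmetry $h$ gives $x(0)=(p,-p,0)$ and $\dot x(0)=(p',p',-2p')$. Hence $x$ stays in a plane containing $p$ and $p'$.

For $D_6^{-,+}$ and $D_{12}^{-,+}$, equivariant loops correspond to paths on $[0,\pi/6]$ from $\mathcal E_3$ to $\mathcal X^{rh}$. The rotated copies of $\mathcal X^{rh}$ fill out $\mathcal M_2$, and $\mathcal E_3$ is invariant under rotations. So $x$ attains the least action $a_0$ among all spatial paths from $\mathcal E_3$ to $\mathcal M_2$. Being planar, it is an eight.

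For $D_6^{+,-}$, equivariant loops correspond to paths on $[0,\pi/3]$ from $\mathcal E_3$ to $\mathcal E_2$. A minimal path from $\mathcal E_3$ to $\mathcal M_1$, followed by its mirror image, is such a path and has action $2a_0$. Since $\rho=\pm1$, each coordinate of an equivariant loop remains equivariant when placed on the normal to the plane of $x$. By 7.2, $Q_x\ge0$ on all of $\Lambda^G$. By 7.1, all minimizers have the same mutual distances.

Apply this to the minimizer $x(t+\pi)$: the distances are $\pi$-periodic. The element $r^2h$ sends $t$ to $4\pi/3-t$ and exchanges bodies 2 and 3. Hence $|x_{12}(t)|=|x_{13}(\pi/3-t)|$, and $x(\pi/6)\in\mathcal M_1$. Each half of $[0,\pi/3]$ therefore carries action at least $a_0$, and so exactly $a_0$. ∎

**(8.2)** *Minimizers for $C_1^-$, $H_2^{-,+}$, $C_3^+$ and $L_6^{+,\pm}$ are Lagrange solutions.*

*Proof.* The horizontal modes are $k\in2\mathbb Z$ for the first two groups, and $k\notin3\mathbb Z$ for the others. So $\nu\le1$. Each mode carries an equivariant loop $e^{ikt}\xi$ with $\xi$ equilateral, suitably oriented, and $\xi_2=\bar\xi_1$. If $\nu>0$, apply 7.3. If $\nu=0$, dilating $\xi$ shows that $\inf\mathcal A=0$, and there is no minimizer. ∎

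**(8.3)** *Let $G$ be admissible and contain a time shift by $T$ with $\rho=\operatorname{diag}(1,1,-1)$. If $\omega T\notin\pi\mathbb Z$, then planar minimizers are horizontal.*

*Proof.* The span of the inertial positions is invariant under $R(\omega T)\operatorname{diag}(1,1,-1)$. If proper, it is the horizontal plane or the vertical axis. A loop on the axis has mean zero by 2.3, so it has a collision. ∎

**(8.4)** *If $0<\operatorname{dist}(\omega,6\mathbb Z)<1$, minimizers for $C_3^-$ and $L_6^{-,+}$ are non-planar.*

*Proof.* The horizontal modes are $k\equiv\pm2\pmod 6$, and each carries an equivariant Lagrange solution. Here $\nu>1$. By 8.3 and 7.3, a planar minimizer $x$ would be horizontal, with the mutual distances of the Lagrange solution of angular speed $\nu$. The vertical loop $w_j=\cos(t+2\pi j/3)\,e_3$ is equivariant, and $Q_x(w)=\frac12(1-\nu^2)\int|w|^2<0$. This contradicts 7.2. ∎

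**(8.5)** *Minimizers for $L_2^{-,+}$ are non-planar on an open set of masses and angular speeds that contains all points with $\omega=1$.*

*Proof.* Let $\omega=1$, and work in the inertial frame. Equivariance says that $q(t+\pi)=-q(t)$, that the coordinates $q^1,q^3$ are even, and that $q^2$ is odd. In particular $q(\pi/2)$ lies on the axis $\mathbb Re_2$. So a planar minimizer can be rotated about this axis into a horizontal one, $q=(q^1,q^2,0)$.

By 7.2, $Q_q\ge0$ on even antiperiodic scalar loops. The loop $(q^2,q^1,0)(t+\pi/2)$ is also a horizontal minimizer, so $Q_q\ge0$ on odd ones as well. Even and odd loops are $Q_q$-orthogonal, because the distances are even in $t$. By 7.1, $q$ minimizes among all antiperiodic loops, that is, for $C_1^-$. Then $q$ is equilateral by 8.2. But $q(\pi/2)$ is collinear, a contradiction.

For $0<\omega<2$, coercivity is locally uniform in $\omega$ and the masses. The minimum is upper semicontinuous in these parameters, and the action is weakly lower semicontinuous. So the parameters that admit a horizontal minimizer form a closed set. On its complement, apply 8.3 when $\omega\ne1$. ∎

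For masses $(m,m,1-2m)$ put $\mu=1-2m+2^{-\alpha-1}m$, which is less than $1$.

**(8.6)** *Let $G$ be generated by $C_1^-$ and the core element $(\operatorname{diag}(-1,-1,1),(12))$. If $\sqrt\mu<\omega\le1$, its minimizers are non-planar.*

*Proof.* Here $u$ is horizontal and $\pi$-periodic, while $v$ is vertical and antiperiodic. In the inertial frame, $u$ turns by $\pi\omega$ modulo $2\pi$ in time $\pi$, without vanishing. So it spans the horizontal plane, and a planar minimizer must be horizontal.

The Euler solution $x=(R,-R,0)$, at rest in the rotating frame, has $\alpha R^{-\alpha-2}=\omega^2/\mu$. For equivariant loops,
$$Q_x(u,v)=\frac m4\int\big(|\dot u+i\omega u|^2-\omega^2|u|^2\big)dt+mm_3\int\Big(|\dot v|^2-\frac{\omega^2}\mu|v|^2\Big)dt .$$
The first integral is non-negative, since $u$ has only even modes. By 7.1, a horizontal minimizer has the same distances as $x$, and so the same form. That form is negative at $u=0$, $v=\cos t\;e_3$, contradicting 7.2. ∎

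In 8.4–8.6 no non-zero equivariant loop satisfies $\dot x+\Omega x=0$, so minimizers exist. This completes the proof of theorem 2.

## 9 Remarks

**(9.1)** The group $H_2^{+,-}$ fixes the configuration $(e_3,-e_3,0)$, so it is fully uncoercive by the proof of 2.3. No further entry can be dropped from table 1. Each of its groups is coercive for $\omega\notin\mathbb Z$, or for $\boldsymbol\omega=0$ in the last row. The conditions at the ends of a fundamental interval allow collision-free configurations, and these can be joined by a collision-free path of varying shape.

**(9.2)** In [F], non-planarity is asserted for $L_2^{+,-}$, $L_2^{-,+}$, $H_4^{+,-}$ and $H_4^{-,+}$ when $(k+\omega)^2>\mu$, where $k$ is the mode of the rotating Euler solution. The argument there concerns only that solution, and does not exclude other planar minimizers.

For $H_4^{-,+}$ the mode $k$ is odd, so the inequality holds for every $k$ when $\omega$ is small. However, *for all masses $(m,m,1-2m)$ and all small $\omega>0$, every minimizer for $H_4^{-,+}$ is horizontal.*

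To prove this, write
$$\mathcal A=B_\omega(u)+mm_3\int\big(|\dot v+\Omega v|^2+|x_{13}|^{-\alpha}+|x_{23}|^{-\alpha}\big)dt,$$
$$B_\omega(u)=\int\Big(\frac m4|\dot u+\Omega u|^2+m^2|u|^{-\alpha}\Big)dt.$$
By symmetry $u$ has mean zero. Its vertical part $f$ is odd and $\pi$-periodic, and the vertical part $g$ of $v$ is antiperiodic. The argument of 7.1 shows that $B_0$ is minimized by $u_0=iRe^{it}$, where $2m\alpha R^{-\alpha-2}=1$, and that all its minimizers have $|u|=R$.

As $\omega\to0^+$, the action of the equivariant loop $(u,v)=(u_0,\omega^{-1/2}e_1)$ tends to $B_0(u_0)$. Along minimizers, therefore, $u$ is bounded in $H^1$, its weak limits minimize $B_0$, and the second term of $\mathcal A$ tends to $0$. So $|u|\to R$ uniformly. Also $|x_{13}|$ and $|x_{23}|$ tend to infinity uniformly, since their derivatives are bounded in $L^2$.

A minimizer $x$ lies in the kernel of $Q_x$, so $Q_x$ vanishes on its vertical part:
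$$0=\frac m4\int(\dot f^2-f^2)\,dt+mm_3\int\dot g^2\,dt+o(1)\int(f^2+g^2)\,dt.$$
Since $\int\dot f^2\ge4\int f^2$ and $\int\dot g^2\ge\int g^2$, we get $f=g=0$ for small $\omega$.

We do not know whether $L_2^{+,-}$, $H_4^{+,-}$ or $H_4^{-,+}$ has a non-planar global minimizer for any choice of parameters.

**(9.3)** For the groups in 8.4, the problem with $\omega\in6\mathbb Z$ is the problem with $\omega=0$ seen from another frame. So the condition "$\omega\ne0$" in [F] should be read modulo 6.

If planarity is instead judged in the rotating frame, 8.4 holds for every non-zero $\omega\in(-1,1)+6\mathbb Z$. The horizontal plane is excluded as before, and every other invariant plane is vertical. In a vertical plane the Coriolis force must vanish. The horizontal coordinates are then constant, hence zero, and the loop has a collision.

**(9.4)** The proof of 8.1 also shows that the eight is unique up to isometries and relabelling, for every $\alpha>0$. Every eight is a minimizer for $D_6^{+,-}$, and all such minimizers have the same distances. The function $|x_{13}|^2$ and its first two derivatives at $0$ determine $|p|$, $p\cdot p'$ and $|p'|$, and hence the initial data up to isometry. For $\alpha=1$, uniqueness was recently obtained by Stavriianov [S], together with non-degeneracy, by a computer-assisted proof.
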